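# The legacy of one ancestor under recombination: the Brownian coalescent point process without the branching approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foutel-Rodier and Schertzer proved that, in a branching approximation of the Wright–Fisher model with recombination, the genetic material left by one ancestor converges to the Brownian coalescent point process. Their limit is iterated and Gromov-weak. We prove convergence for the Wright–Fisher model itself, as well as for its approximation. The only condition is $R=r\min(n,N)\to\infty$, where $N$ is the population size, $n$ the number of generations and $r$ the recombination probability. We obtain Gromov–Hausdorff–Prokhorov convergence, and show that genealogical and chromosomal distances agree uniformly over all pairs. We also show that the survival probability is $r/(\log R-\log\log R+O(1))$. As a consequence, the number of genetic ancestors of a chromosome, studied by Wiuf and Hein, is asymptotic to $R/\log R$.

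## 1. Introduction

### 1.1 The model

Each generation has $N\ge2$ haploid individuals. Those of generation 0 are the *founders*. Every later individual independently draws a left parent and a right parent, independent and uniform in the previous generation, and a crossover point $U$ uniform on $[0,1]$. It copies the loci $x<U$ from its left parent and the loci $x\ge U$ from its right parent. We observe the chromosome $[0,r)$, where $0<r\le1$. This is the Wright–Fisher model of [FS, §2.2].

Founder 1 carries a single *block* $[0,r)$. The blocks of a later individual are the nonempty sets $I\cap[0,U)$, for $I$ a block of its left parent, and $I\cap[U,1)$, for $I$ a block of its right parent. Adjacent blocks are not fused, so the blocks form a tree. Write $\mathcal T_n$ for the blocks of generation $n$, $I_u$ for the interval of block $u$, and $|u\wedge v|$ for the generation of the last common ancestor of $u$ and $v$. Put
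$$p_n(r)=\mathbb P(\mathcal T_n\neq\emptyset).$$

The value $N=\infty$ denotes the *branching process with recombination* of [BBE, FS]. There a block $I$ has Poisson$(1+|I|)$ children. Each child independently, with probability $2|I|/(1+|I|)$, is a uniformly chosen side of $I$ cut at a uniform point. Otherwise it equals $I$.

For $N<\infty$, let $A_n$ be the number of founders that contribute material to generation $n$, so that $\mathbb EA_n=Np_n(r)$. If the founders have distinct colours, one mosaic eventually takes over the population. We call it the *fixed chromosome*. It has $A_\infty=\lim A_n$ colours, and we put $p_\infty=\lim p_n$.

Throughout,
$$T=\min(n,N),\qquad R=rT,\qquad L=\log R .$$
The genealogical distance, the chromosomal distance and the marked counting measure are
$$d(u,v)=\min\Big\{1,\frac1L\log^+\frac{T}{|u\wedge v|}\Big\},\qquad D(x,y)=\frac{\log(1+T|x-y|)}{L},\qquad \mu=\frac1{nL}\sum_{u\in\mathcal T_n}\delta_{(u,\,n|I_u|)} .$$
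Points at $d$-distance zero are identified.

Take a Poisson process on $(0,\infty)\times(0,1)$ with intensity $ds\,h^{-2}dh$, and an independent $Y\sim\mathrm{Exp}(1)$. For $s<s'$ in $(0,Y)$, let $d_{\mathcal C}(s,s')$ be the largest height $h$ of an atom between $s$ and $s'$. The completion $\mathcal C$, equipped with Lebesgue measure, is the *Brownian coalescent point process* (CPP).

### 1.2 Previous results

**Genealogy.** The best result I know is that of Foutel-Rodier and Schertzer [FS, Theorems 1 and 2]. They treat $N=\infty$, with $r=R_0/N_0$ and $n=\lfloor tN_0\rfloor$, and let first $N_0\to\infty$ and then $R_0\to\infty$. Conditionally on survival, they prove marked Gromov-weak convergence to the Brownian CPP. They also show that $d$ and $D$ agree on typical pairs. Their distances differ from ours by $O(1/L)$. General invariance principles for critical branching Markov processes, such as [HP], assume ergodic types and the branching property. Here block lengths tend to zero, and the branching property fails when $N<\infty$.

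**Survival.** For $N=\infty$, Baird, Barton and Etheridge [BBE] derived the first-order asymptotics $p_n(r)\approx r/\log(rn)$. This is an input to [FS].

**The fixed chromosome.** Let $N\to\infty$ with $R=rN$ fixed. The colour partition of the fixed chromosome becomes the stationary law of the *partitioning process* on $[0,R]$. In this process each pair of classes merges at rate 1, and each class is cut at a point of $dx$ at rate $dx$.

Lambert, Miró Pina and Schertzer [LMS] described the class of 0 as $R\to\infty$. They conjectured that their results hold in a finite population whenever $R,N\to\infty$ with $R/N\to0$, and they asked how their approach relates to the branching one. A remark in [FS] calls the agreement between the two limits surprising.

The number $\mathcal A_R$ of classes is the number of genetic ancestors of a chromosome. Simulations by Wiuf and Hein [WH] suggested growth like $cR/\log R$ with $c\approx1.3$. Derrida and Jung-Muller [DJ] gave a mean-field approximation. The authors of [LMS] have also obtained a law of large numbers for the classes longer than $\varepsilon\log R$, which leaves the short classes uncontrolled. These three statements are quoted from memory and are not used below. I know of no proof of the asymptotics of $\mathcal A_R$ itself.

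### 1.3 New results

**Theorem 1.** Let $2\le N\le\infty$, $r\in(0,1]$ and $n<\infty$ vary in any way such that $R\to\infty$. Conditionally on $\mathcal T_n\ne\emptyset$, the following hold.

(a) $[\mathcal T_n,d,\mu]$ converges in distribution to $[\mathcal C,d_{\mathcal C},\mathrm{Leb}\otimes\mathrm{Exp}(1)]$ in the marked Gromov-weak topology.

(b) With the marks forgotten, the convergence holds in the Gromov–Hausdorff–Prokhorov topology.

(c) In probability,
$$\sup_{u,v\in\mathcal T_n}\ \sup_{x\in I_u,\ y\in I_v}|d(u,v)-D(x,y)|\to0 .$$

**Theorem 2.** There is an absolute constant $C$ such that, for all $2\le N\le\infty$, $n\le\infty$ and $r\in(0,1]$ with $3\le R<\infty$,
$$\Big|\frac r{p_n(r)}-(\log R-\log\log R)\Big|\le C .$$
For $N<\infty$, the same bound holds with $rN\,\mathbb E[1/A_n]$ in place of $r/p_n(r)$, and
$$\mathbb E\Big|\frac{L}{rN}A_n-1\Big|\le CL^{-1/2}.$$

**Corollary 3.** As $R\to\infty$,
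$$\mathbb E\mathcal A_R=\frac{R}{\log R-\log\log R+O(1)},\qquad \mathbb E\Big|\frac{\log R}{R}\mathcal A_R-1\Big|\to0 .$$

**Corollary 4.** Let $n=\infty$ and $R=rN\to\infty$. Write $x\sim0$ if $x$ and $0$ have the same colour in the fixed chromosome. The random measure
$$\vartheta(\phi)=\frac NL\int_0^r\phi(D(0,x))\,\mathbf 1_{\{x\sim0\}}\,dx$$
converges in distribution to $\sum_iy_i\delta_{h_i}$, where $(h_i,y_i)$ is a Poisson process on $(0,1)\times(0,\infty)$ with intensity $h^{-2}e^{-y/h}\,dh\,dy$.

Theorem 1 extends the main theorem of [FS] in three ways.

- **It removes the branching approximation.** That approximation assumes that carriers are rare. But at times $n\asymp N$ there are about $N\log R$ blocks, more than there are individuals.
- **It removes the iterated limit.** For instance, it covers a chromosome of fixed length $r=1$, and times $n\gg N$.
- **It controls every block,** and not only typical ones.

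In Corollary 3 the limiting constant is 1, but it is approached slowly: $\log R/(\log R-\log\log R)\approx1.30$ at $R=20000$. Corollary 4 proves the Wright–Fisher form of the conjecture of [LMS] for the class of 0, without assuming $R/N\to0$. (They start from a Moran model.) The same two lemmas yield Theorem 1(a) and Corollary 4, which explains the agreement noticed in [FS].

Section 3 estimates the joint ancestry of $k$ loci, uniformly in all parameters. Such moment estimates do not bound the survival probability from above, and for finite $N$ the closed equation for $p_n$ of the branching case is lost. The main new idea is in Section 4. The arithmetic mean and the *harmonic* mean of the number of ancestors satisfy closed inequalities in opposite directions, and their solutions agree to second order.

### 1.4 Results used from the literature

The moment of order $k$ of a random marked metric measure space $[X,d,\mu]$ is $\mathbb E\int\phi\,d\mu^{\otimes k}$. Here $\phi$ is a bounded continuous function of the pairwise distances and the marks of $k$ points.

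**(E1)** [FS, §4.1] Convergence of all moments implies convergence in distribution in the marked Gromov-weak topology, provided the total mass $W$ of the limit satisfies $\limsup_k\mathbb E[W^k]^{1/k}/k<\infty$.

**(E2)** [FS, §4.3] For a probability law $\chi$, the moments of $[\mathcal C,d_{\mathcal C},\mathrm{Leb}\otimes\chi]$ are
$$\sum_{\sigma\in\mathfrak S_k}\mathbb E\,\phi\big((h_{\sigma_i,\sigma_j}),(\zeta_i)\big).$$
Here $h_{i,j}=h_{j,i}=\max(h_i,\dots,h_{j-1})$ for $i<j$, the $h_i$ are uniform on $(0,1)$, the $\zeta_i$ have law $\chi$, and all are independent.

**(E3)** [ALW, §6] Suppose compact metric measure spaces with full support converge Gromov-weakly. Suppose also that for each $h>0$ the masses of their balls of radius $h$ are bounded away from zero. Then they converge in the Gromov–Hausdorff–Prokhorov topology.

## 2. Preliminaries

**Reduction to finite $N$ and $n$.** Fix $r$ and $n$, and let $N\to\infty$. Suppose boundedly many individuals carry one block each. The numbers of their children as left parent and as right parent converge to independent Poisson(1) variables. With probability $1-O(1/N)$, no child has a carrier in both parental roles. By induction, the first $n$ generations of the block tree converge in total variation to those of the branching process.

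Since $T=n$ for $N\ge n$, the case $N=\infty$ of both theorems follows from the case of finite $N$, by a diagonal argument for Theorem 1. The case $n=\infty$ of Theorem 2 follows by bounded convergence. In the rest of Sections 2–5, $N$ and $n$ are finite.

**Restriction.** The restriction of the model to an interval of length $x$ is a copy of the model with $r=x$. Indeed, a crossover outside the interval makes the child copy the whole interval from one uniform parent. Hence $p_n$ is nondecreasing in $r$. Also, given the first $m$ generations, a block $w\in\mathcal T_m$ has a descendant in $\mathcal T_n$ with probability $p_{n-m}(|I_w|)$.

**First moments.** Let $m\ge1$. The lineage of a locus in an individual of generation $m$ meets $m$ independent uniform crossover points. Independently of them, it ends at founder 1 with probability $1/N$. The block containing the locus is then the piece containing it when $[0,r)$ is cut at these points.

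Write $F(I)=\int_I F(I)|I|^{-1}dx$ and sum over individuals. This shows that $\mathbb E\sum_{w\in\mathcal T_m}F(I_w)$ is the expected sum of $F$ over the pieces into which $m$ uniform points of $[0,1]$ cut $[0,r)$. In particular,
$$\mathbb E|\mathcal T_m|=1+mr,\quad \mathbb E\sum_{w}|I_w|=r,\quad \mathbb E\sum_w|I_w|^2\le\frac{2r}m,\quad \mathbb E\,\#\{w:m|I_w|<\varepsilon\}\le2+\varepsilon mr. \tag{1}$$

## 3. The ancestry of $k$ loci

In this section constants may depend on $k$. Fix loci $x_1<\dots<x_k$. Choose $k$ independent uniform individuals of generation $n$, and follow locus $x_j$ of the $j$th individual backwards. Let $\Pi_m$ be the partition of $\{1,\dots,k\}$ that groups the lineages lying in the same individual $m$ generations back.

To record block lengths, fix $a_j,b_j\ge0$ such that the *windows* $[x_j-a_j/n,\,x_j+b_j/n]$ are disjoint subsets of $[0,1)$. We kill the chain when some lineage meets a crossover in its own window. Put $\alpha=\sum_j(a_j+b_j)$. If $\alpha=0$ there is no killing.

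Write $|\pi|$ for the number of classes of $\pi$, and $\rho\le\pi$ if $\rho$ refines $\pi$. Define
$$g_m(\pi)=N^{k-|\pi|}\,\mathbb P(\Pi_m=\pi,\ \text{not killed in the first } m \text{ steps}).$$

A step has two stages. First, each class receives an independent uniform crossover. Let $S(\sigma,\rho)$ be the probability that this cuts $\sigma$ into $\rho$ without killing. Second, the classes of $\rho$ choose independent uniform parents. With $\kappa_\pi=\prod_{0\le i<|\pi|}(1-i/N)$, we get $g_0(\pi)=\kappa_\pi$ and
$$g_{m+1}(\pi)=\kappa_\pi\sum_{\rho\le\pi}\ \sum_{\sigma\ge\rho}N^{|\sigma|-|\rho|}S(\sigma,\rho)\,g_m(\sigma). \tag{2}$$

A *link* of $\pi$ is a pair $e=\{i,j\}$ of consecutive elements of one class. Its length is $|e|=|x_i-x_j|$. Put
$$H(\pi)=\prod_{\text{links }e}\frac1{|e|+1/T},\qquad \lambda(\pi)=\sum_{\text{links }e}|e| .$$

If $\rho<\pi$, and $e$ is a link of $\pi$ whose ends are separated by $\rho$, then
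$$H(\rho)\le\Big(|e|+\frac1T\Big)\Big(\lambda(\pi)+\frac1T\Big)^{|\rho|-|\pi|-1}H(\pi). \tag{3}$$
To see this, note that the links of $\rho$ together with $e$ form a forest. Add $|\rho|-|\pi|-1$ edges, each of length at most $\lambda(\pi)$, to obtain a spanning tree of each class of $\pi$. Among spanning trees of points on a line, the path through consecutive points maximises the product of the weights $(|e|+1/T)^{-1}$, by Kruskal's algorithm. This gives (3). In particular, $H(\rho)\le C(\lambda(\pi)+1/T)H(\pi)$ for all $\rho<\pi$.

If $S(\sigma,\rho)>0$, then $\rho$ is obtained by deleting links of $\sigma$, and $S(\sigma,\rho)$ is at most the product of their lengths. Hence $S(\sigma,\rho)H(\sigma)\le H(\rho)$. Applying this and (3) to the terms $\sigma>\rho$ of (2) gives
$$g_{m+1}(\pi)=\kappa_\pi\sum_{\rho\le\pi}S(\rho,\rho)\,g_m(\rho)+O\Big(\frac{H(\pi)}N\max_\sigma\frac{g_m(\sigma)}{H(\sigma)}\Big). \tag{4}$$

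**Lemma 5.** For all $m\le n$ and all $\pi$, we have $g_m(\pi)\le CH(\pi)$, where $C$ depends only on $k$.

*Proof.* For $K\ge1$, let $G_m=\max_\pi g_m(\pi)/(K^{k-|\pi|}H(\pi))$. Then $G_0\le2^k$. Some class of $\pi$ has diameter at least $\lambda(\pi)/k$, so $S(\pi,\pi)\le1-\lambda(\pi)/k$. By (3) and (4),
$$\frac{g_{m+1}(\pi)}{K^{k-|\pi|}H(\pi)}\le G_m\Big[1-\frac{\lambda(\pi)}k+\frac CK\Big(\lambda(\pi)+\frac1T\Big)+\frac{CK^k}N\Big]\le G_m\Big[1-\frac{\lambda(\pi)}{2k}+\frac{C_1}T\Big],$$
once $K=K(k)$ is fixed large enough.

If $n\le N$, then $T=n$ and $G_m\le 2^ke^{C_1}$.

If $n>N$, then $T=N$, and the last bracket is at most 1 when $\lambda(\pi)\ge2kC_1/N$. For the remaining $\pi$, the trivial bound gives $g_{m+1}(\pi)\le N^{k-|\pi|}\le(2kC_1+1)^kH(\pi)$. Thus $G_{m+1}\le\max\{G_m,(2kC_1+1)^k\}$. ∎

The next lemma is a finite-population, finite-time relative of the approximation of the stationary law in [LMS].

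**Lemma 6.** Keep $k,a_j,b_j$ fixed. Let the other parameters vary so that $T\to\infty$ and the gaps $\Delta_i=x_{i+1}-x_i$ satisfy
$$\Delta_i\to0,\qquad T\Delta_i\to\infty,\qquad \Delta_i/\Delta_j\to0\text{ or }\infty\quad(i\ne j).$$
Then, for every $\pi$ and every $\delta>0$,
$$g_m(\pi)/H(\pi)=e^{-\alpha m/n}+o(1)\qquad\text{uniformly for }\delta n\le m\le n .$$

*Proof.* We use induction on $k-|\pi|$.

From any state, the probability of killing in one step is $\alpha/n+O(n^{-2})$. So the chain is alive at time $m$ with probability $e^{-\alpha m/n}+o(1)$. By Lemma 5, a partition with at least one link has probability at most $C\prod_e(N|e|)^{-1}=o(1)$. This proves the claim for the partition into singletons.

Now let $\pi$ have a link, and write $\lambda=\lambda(\pi)$. Then $\lambda\to0$ and $1/T=o(\lambda)$. Therefore $\kappa_\pi S(\pi,\pi)=1-\lambda+o(\lambda)$, and $\kappa_\pi S(\rho,\rho)\to1$ for $\rho<\pi$. The partitions $\rho<\pi$ are of three kinds.

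1. $\rho$ is obtained by deleting one link $e$. Then $H(\rho)=(|e|+1/T)H(\pi)$. These values sum to $(1+o(1))\lambda H(\pi)$.
2. $|\rho|=|\pi|+1$, and $\rho$ separates at least two links of one class. These links span disjoint sets of gaps, so the shorter has length $o(\lambda)$. By (3), $H(\rho)=o(\lambda)H(\pi)$.
3. $|\rho|\ge|\pi|+2$. By (3), $H(\rho)=O(\lambda^2)H(\pi)$.

Let $y_m=g_m(\pi)/H(\pi)$. Equation (4), Lemma 5 and the induction hypothesis give
$$y_{m+1}=(1-\lambda)y_m+\lambda e^{-\alpha m/n}+o(\lambda)$$
uniformly for $\delta n/2\le m<n$. Since $1/n=o(\lambda)$, the bounded sequence $z_m=y_m-e^{-\alpha m/n}$ satisfies $z_{m+1}=(1-\lambda)z_m+o(\lambda)$ in this range. As $\lambda n\to\infty$, we get $z_m=o(1)$ uniformly for $\delta n\le m\le n$. ∎

## 4. Proof of Theorem 2

All constants in this section are absolute. Let $I$ be an interval of length $x\in(0,1]$. Let $A_m(I)$ be the number of individuals, $m$ generations back, that are ancestral to the present population at some locus of $I$. Then $\mathbb EA_m(I)=Np_m(x)$. Define the normalised harmonic mean
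$$q_m(x)=\frac1{N\,\mathbb E[1/A_m(I)]}\le p_m(x).$$
Put $t_m=\min(m,N)$, and define the positive linear operator
$$\mathsf Mf(x)=(1-x)f(x)+2\int_0^xf(y)\,dy .$$

### 4.1 One generation backwards

Condition on the most recent $m$ generations, and write $A=A_m(I)$. Each ancestor carries a subset of $I$ that is ancestral to the present. Its crossover splits this subset in two with probability at most $x$, independently of the other ancestors. Let $B$ be the resulting number of pieces. Then $A\le B\le2A$, and the conditional variance of $B$ is at most $xA$.

For $y\in I$, let $I_y^-$ and $I_y^+$ be the parts of $I$ to the left and right of $y$. Exactly $A_m(I_y^-)+A_m(I_y^+)-A$ ancestors carry material on both sides of $y$. So the conditional mean of $B$ is
$$\beta=(1-x)A_m(I)+\int_I\big(A_m(I_y^-)+A_m(I_y^+)\big)\,dy. \tag{5}$$
The $B$ pieces choose independent uniform parents, and $A_{m+1}(I)$ is the number of distinct choices.

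By (5), $\mathbb EB=N\,\mathsf Mp_m(x)$. Jensen's inequality gives the first closed inequality:
$$p_{m+1}(x)=1-\mathbb E\Big(1-\frac1N\Big)^B\le1-\exp\Big(-\frac N{N-1}\,\mathsf Mp_m(x)\Big). \tag{6}$$

We will define comparison functions through their inverses. Let $X:[\varepsilon,\infty)\to[0,\infty)$ be continuous, strictly increasing and unbounded. Its *extended inverse* $f$ equals $\varepsilon$ on $[0,X(\varepsilon)]$ and $X^{-1}$ beyond. For $x=X(z)$ we have $\int_0^xf=xz-\int_\varepsilon^zX$. Hence
$$\mathsf Mf(x)-f(x)=zX(z)-2\int_\varepsilon^zX(s)\,ds. \tag{7}$$

### 4.2 The upper bound

Let $f_\varepsilon$ be the inverse of $X(z)=z\log(z/\varepsilon)-(z-\varepsilon)/2$, for $z\ge\varepsilon$. By (7),
$$\mathsf Mf_\varepsilon=f_\varepsilon+\tfrac12f_\varepsilon(f_\varepsilon-\varepsilon).$$
Since $f_\varepsilon$ is increasing, $\mathsf Mf_\varepsilon\le2f_\varepsilon$ on $(0,1]$. Since $f_\varepsilon(x)=\varepsilon f_1(x/\varepsilon)$, we have $f_{\varepsilon'}\le(\varepsilon'/\varepsilon)f_\varepsilon$ for $\varepsilon'\ge\varepsilon$.

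**Lemma 7.** For $m\ge1$, we have $p_m(x)\le f_{16/t_m}(x)\le16/t_m+2x$.

*Proof.* The second inequality holds because $X'\ge1/2$. The first is trivial if $t_m\le16$. Otherwise assume it for $m-1$, and put $t=t_m$, $\varepsilon=16/t$ and $f=f_\varepsilon$. Since $t_{m-1}\ge t-1$ and $N\ge t$,
$$\frac N{N-1}\mathsf Mp_{m-1}\le\Big(\frac t{t-1}\Big)^2\mathsf Mf\le\Big(1+\frac\varepsilon4\Big)\mathsf Mf\le\mathsf Mf+\frac\varepsilon2f=f+\frac{f^2}2 .$$
Now apply (6) and the inequality $1-e^{-f-f^2/2}\le f$. ∎

### 4.3 A closed inequality for the harmonic mean

**Lemma 8.** Let $m\ge1$ and $\theta=\log(1+xt_m)/(xN)$. Then $\mathbb E[A_m(I)^{-2}]\le C\theta^2$. Consequently $q_m(x)\ge c/t_m$ for an absolute constant $c\in(0,1]$.

*Proof.* Sample four independent points, each consisting of a uniform present individual and a uniform locus of $I$. Given all parents and crossovers, two such points have the same ancestor $m$ generations back with probability at least $1/A_m(I)$, by Cauchy–Schwarz. So $\mathbb E[A_m(I)^{-2}]$ is at most the probability that points 1, 2 share an ancestor and points 3, 4 share an ancestor.

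This event consists of two partitions, with two and three links respectively. By Lemma 5 with $n=m$, a partition with $j$ links has probability at most $CN^{-j}H$. The average of this bound over the loci is at most $C\theta^j$. Since $\theta\le t_m/N\le1$, the first claim follows. Then $N\,\mathbb E[1/A_m(I)]\le CN\theta\le Ct_m$. ∎

**Lemma 9.** Let $O_j$ be the number of distinct values among $j\ge1$ independent uniform choices from $N$ values. Then
$$N\,\mathbb E[1/O_j]\le\frac{N+1}j+\frac12+\frac j{12N}.$$

*Proof.* A direct computation gives
$$\mathbb E[1/O_{j+1}\mid O_j]=\frac{N+1}{N(O_j+1)}.$$
Let $b_j=1/\mathbb E[1/O_j]$. Concavity of $w\mapsto w/(1+w)$ gives $b_{j+1}\ge\frac N{N+1}(b_j+1)$. Equivalently, $N-b_{j+1}\le\frac N{N+1}(N-b_j)$. As $b_1=1$, we obtain $b_j\ge N(1-e^{-y})$, where $y=j\log(1+1/N)$ lies between $j/(N+1)$ and $j/N$. Finally,
$$\frac1{1-e^{-y}}=\frac12+\frac12\coth\frac y2\le\frac1y+\frac12+\frac y{12}.\qquad∎$$

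**Lemma 10.** For $m\ge1$ and $x\in(0,1]$,
$$\frac1{q_{m+1}(x)}\le\frac1{\mathsf Mq_m(x)}+\frac12+C_2\Big(x+\frac1{\sqrt{xt_m}}\Big). \tag{8}$$

*Proof.* By Lemma 9 and $A\le B\le 2A$,
$$\frac1{q_{m+1}(x)}\le N\,\mathbb E\frac1B+\mathbb E\frac1A+\frac12+\frac{p_m(x)}6 .$$
The identity
$$\frac1B=\frac1\beta-\frac{B-\beta}{\beta^2}+\frac{(B-\beta)^2}{\beta^2B}$$
and the bound on the conditional variance give $\mathbb E[1/B]\le\mathbb E[1/\beta]+x\,\mathbb E[A^{-2}]$.

By (5), $\beta=\int A_m(J)\,\omega(dJ)$ for a deterministic positive measure $\omega$ on subintervals of $I$. This measure satisfies $\int f(|J|)\,\omega(dJ)=\mathsf Mf(x)$. By Cauchy–Schwarz,
$$\frac{(\mathsf Mq_m(x))^2}{\beta}\le\int\frac{q_m(|J|)^2}{A_m(J)}\,\omega(dJ).$$
The right side has expectation $\mathsf Mq_m(x)/N$. Hence $N\,\mathbb E[1/\beta]\le1/\mathsf Mq_m(x)$.

It remains to bound the error terms. By Lemma 8 and $N\ge t_m$,
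$$Nx\,\mathbb E[A^{-2}]+\mathbb E[A^{-1}]\le C\,\frac{\log^2(1+xt_m)+\log(1+xt_m)}{xt_m}\le\frac{C}{\sqrt{xt_m}}.$$
By Lemma 7, $p_m(x)\le2x+16/\sqrt{xt_m}$. ∎

### 4.4 The lower bound

Let $K\ge1/c$ be a constant, to be fixed below. For $z\ge\varepsilon$, put
$$X_0(z)=z\Big[\log\frac z\varepsilon+2K-K\sqrt{\frac\varepsilon z}\Big],\qquad X(z)=(1+Kz)X_0(z).$$
The bracket is at least $K$, is increasing in $z$, and is decreasing in $\varepsilon$. So the extended inverse $\varphi_\varepsilon$ of $X$ is well defined and is nondecreasing in $\varepsilon$.

Suppose $x=X(z)\le1$. Then $Kz\le X_0(z)\le x\le1$, and so $X_0(z)\ge x/2$. The contribution of $X_0$ to the right side of (7) is
$$\frac{z^2}2+\frac K3z^2\sqrt{\frac\varepsilon z}+\Big(\frac{2K}3-\frac12\Big)\varepsilon^2 .$$
The function $X_1(z)=KzX_0(z)$ has $X_1(z)/z^2$ increasing. Its contribution is therefore at least $zX_1(z)/3\ge Kz^2x/6$. Thus
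$$\mathsf M\varphi_\varepsilon(x)\ge z+az^2,\qquad\text{where } a=\frac12+\frac K3\sqrt{\frac\varepsilon z}+\frac K6x .$$
Since $a\le K$, we have $az\le x$. Using also $z\le x$, we obtain, for $X(\varepsilon)\le x\le1$,
$$\frac1{\varphi_\varepsilon(x)}-\frac1{\mathsf M\varphi_\varepsilon(x)}\ge\frac a{1+az}\ge\frac a{1+x}\ge\frac12+\Big(\frac K{12}-\frac12\Big)x+\frac K6\sqrt{\frac\varepsilon x}. \tag{9}$$
Now fix $K$ so large that $K/12-1/2\ge C_2$ and $(K/6)\sqrt{c/2}\ge C_2$.

**Lemma 11.** For $m\ge1$, we have $q_m\ge\varphi_{c/t_m}$ on $(0,1]$.

*Proof.* For $m=1$ we have $\varepsilon=c$ and $X(\varepsilon)\ge Kc\ge1$. So $\varphi_c\equiv c$ on $(0,1]$, and Lemma 8 applies.

Assume the claim for $m$, and put $\varepsilon=c/t_{m+1}$. Then $q_m\ge\varphi_\varepsilon$ and $\varepsilon\ge c/(2t_m)$. If $x\le X(\varepsilon)$, Lemma 8 gives $q_{m+1}(x)\ge\varepsilon=\varphi_\varepsilon(x)$. If $x>X(\varepsilon)$, then (8) and (9) give $1/q_{m+1}(x)\le1/\varphi_\varepsilon(x)$. ∎

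### 4.5 Conclusion

We have proved
$$\varphi_{c/T}(r)\le q_n(r)\le p_n(r)\le f_{16/T}(r).$$
Let $z$ be either outer term, and put $Z=Tz\ge c$. When $R$ exceeds an absolute constant, $r=X(z)$ for the corresponding function $X$. In both cases
$$\frac RZ=\frac rz=\log Z+O(1).$$
For $\varphi$, this uses the fact that the factor $1+Kz$ adds $KX_0(z)\le K$ to $r/z$.

It follows that $Z\to\infty$ as $R\to\infty$, and then that $\log Z=\log R-\log\log R+o(1)$. This proves the first two claims of Theorem 2 for large $R$. For bounded $R\ge3$, they follow from $0\le r/p_n(r)\le r/q_n(r)\le R/c$.

Finally, let $V=A_n/\mathbb EA_n$. By Cauchy–Schwarz, for large $R$,
$$(\mathbb E|V-1|)^2\le\mathbb E\frac{(V-1)^2}V=\frac{p_n(r)}{q_n(r)}-1=O(1/L).$$
Moreover $L\,\mathbb EA_n/(rN)=1+O(L^{-1}\log L)$. This gives the last claim for large $R$. For bounded $R$ it follows from Lemma 7. ∎

## 5. Proof of Theorem 1

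Write $\mathbb P^*$ and $\mathbb E^*$ for conditioning on $\mathcal T_n\ne\emptyset$. By Theorem 2, this event has probability $(1+o(1))r/L$.

We first weight the blocks by length. On the set of pairs $(u,x)$ with $u\in\mathcal T_n$ and $x\in I_u$, put
$$\nu=\frac1L\sum_{u\in\mathcal T_n}\delta_u\otimes\mathrm{Leb}|_{I_u},$$
and give $(u,x)$ the mark $n|I_u|$.

### Step 1. Moments for the chromosomal distance

Let $\phi$ be a bounded continuous function of the $D$-distances and the marks of $k$ points. Let $\hat1$ be the one-class partition. The pairs $(u,x)$ correspond bijectively to the pairs (individual, locus) whose lineage ends at founder 1. By symmetry of the founders,
$$\mathbb E^*\!\int\phi\,d\nu^{\otimes k}=\frac{1+o(1)}{rL^{k-1}}\int_{[0,r)^k}g_n(\hat1)\;\mathbb E[\phi\mid\Pi_n=\hat1]\;dx. \tag{10}$$
Here $g_n$ has no killing, and marks are read in the block tree of the common founder.

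On the region $x_1<\dots<x_k$, change variables to
$$\xi=x_1/r,\qquad h_i=L^{-1}\log(1+T\Delta_i).$$
Then $H(\hat1)\,dx/(rL^{k-1})=d\xi\,dh_1\cdots dh_{k-1}$. The new domain is uniformly bounded. Its indicator converges almost everywhere to that of $(0,1)^k$. By Lemma 5, the new integrand is uniformly bounded.

Fix $\xi\in(0,1)$ and distinct $h_1,\dots,h_{k-1}\in(0,1)$. Then $\Delta_i=(R^{h_i}-1)/T=o(r)$, and the hypotheses of Lemma 6 hold. Since $nr\to\infty$, the windows eventually lie inside $(0,r)$. We obtain three limits.

- $g_n(\hat1)/H(\hat1)\to1$.
- $D(x_i,x_j)\to\max(h_i,\dots,h_{j-1})$ for $i<j$.
- Given $\Pi_n=\hat1$, the probability that each sampled block contains its window tends to $e^{-\sum_j(a_j+b_j)}$. Indeed, this probability is the ratio of $g_n(\hat1)$ with killing to $g_n(\hat1)$ without killing.

By the third limit, the $2k$ distances from the loci to the ends of their blocks, multiplied by $n$, converge to independent Exp(1) variables. So the marks converge to independent variables with law $\chi(dz)=ze^{-z}dz$.

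Apply bounded convergence and sum over the $k!$ orderings. This shows that (10) converges to the moment in (E2).

### Step 2. The two distances agree on typical pairs

Take $k=2$, and fix $\xi,h_1\in(0,1)$ as above. The two sampled points descend from the same block of generation $m$ exactly when two things happen. Their lineages lie in the same individual in generation $m$, and no crossover falls between them in the remaining $m$ steps. Hence
$$\mathbb P\big(|u_1\wedge u_2|\ge m\ \big|\ \Pi_n=\hat1\big)=(1-\Delta_1)^m\,\frac{g_{n-m}(\hat1)}{g_n(\hat1)} .$$
Take $m=\lceil s/\Delta_1\rceil=o(n)$ with $s>0$ fixed. Lemma 6 shows that $\Delta_1|u_1\wedge u_2|$ converges in law to Exp(1). So $d(u_1,u_2)\to h_1=D(x_1,x_2)$ in probability.

Formula (10) holds for any bounded functional of the sampled points. Bounded convergence therefore gives
$$\mathbb E^*\!\int|d-D|^2\,d\nu^{\otimes2}\to0. \tag{11}$$

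### Step 3. Proof of (a)

Let $|\nu|$ be the total mass of $\nu$. By Step 1, all its moments under $\mathbb P^*$ stay bounded. For bounded Lipschitz $\phi$ and $k\ge2$, replacing $D$ by $d$ changes (10) by at most
$$C\,\mathbb E^*\Big[|\nu|^{k-2}\!\int|d-D|\,d\nu^{\otimes2}\Big]\le C\,\big(\mathbb E^*|\nu|^{2k-2}\big)^{1/2}\Big(\mathbb E^*\!\int|d-D|^2d\nu^{\otimes2}\Big)^{1/2}\to0 .$$
Bounded Lipschitz functions determine weak convergence of finite measures, so all moments for $d$ converge. Regard $\nu$ as a measure on blocks and marks. By (E1) and (E2), $[\mathcal T_n,d,\nu]$ converges in distribution to $[\mathcal C,d_{\mathcal C},\mathrm{Leb}\otimes\chi]$.

If $z$ denotes the mark, then $\mu=z^{-1}\nu$. Put $\mu_\varepsilon=\max(z,\varepsilon)^{-1}\nu$. Multiplication by a bounded continuous function of the mark is Gromov-weakly continuous. So $[\mathcal T_n,d,\mu_\varepsilon]$ converges to the CPP with measure $\mathrm{Leb}\otimes\min(1,z/\varepsilon)e^{-z}dz$. By (1),
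$$\mathbb E^*|\mu-\mu_\varepsilon|\le\frac{2+\varepsilon nr}{nL\,p_n(r)}\to\varepsilon .$$
The marked Gromov–Prokhorov distance metrises the topology, and its value between these two spaces is at most $|\mu-\mu_\varepsilon|$. Letting $\varepsilon\to0$ proves (a).

### Step 4. No ball has small mass; proof of (b)

We compare the expected number of balls with its limiting value. I recall a similar counting argument being used for branching processes in [BFS].

Fix $h\in(0,1)$, and put $m=\lceil TR^{-h}\rceil=o(T)$. Then $d(u,v)\le h$ if and only if $|u\wedge v|\ge m$. So the number $Q$ of distinct closed balls of radius $h$ equals the number of blocks of $\mathcal T_m$ with descendants in $\mathcal T_n$.

Let $0<\varepsilon<h$ and $x_*=R^{h-\varepsilon}/T$. Since $\min(n-m,N)\sim T$, Theorem 2 and monotonicity give
$$p_{n-m}(x)\le(1+o(1))\,\frac{\max(x,x_*)}{(h-\varepsilon)L}\qquad\text{uniformly in }x\in(0,r]. \tag{12}$$
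We have $x_*(1+mr)=o(r)$. So (1) and (12) yield $\mathbb EQ\le(1+o(1))\,r/((h-\varepsilon)L)$. Letting $\varepsilon\to0$, we get
$$\limsup\mathbb E^*Q\le1/h .$$
In the CPP, the expected number of closed balls of radius $h$ is exactly $1+\mathbb EY\int_h^1s^{-2}ds=1/h$.

Let $Q_\eta$ count the balls of $\nu$-mass greater than $\eta$, and let $Q_\eta^{\mathcal C}$ be the analogous count in the CPP. By Skorokhod's theorem, we may suppose that the Gromov-weak convergence is almost sure. Almost surely, $h$ is not a value of $d_{\mathcal C}$. So for every $k\ge1$ the power sums
$$\sum_{\text{balls }\mathcal B}\nu(\mathcal B)^k=\nu^{\otimes k}\{\text{all pairwise distances}\le h\}$$
converge to those of the CPP.

The measures $\sum_{\mathcal B}\nu(\mathcal B)\delta_{\nu(\mathcal B)}$ have almost surely bounded supports, so they converge weakly. Integrating the lower semicontinuous function $y^{-1}\mathbf 1_{\{y>\eta\}}$ gives $\liminf Q_\eta\ge Q^{\mathcal C}_\eta$. Also $\mathbb EQ_\eta^{\mathcal C}\uparrow1/h$ as $\eta\downarrow0$. By Fatou's lemma,
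$$\lim_{\eta\to0}\limsup\,\mathbb P^*(\text{some closed ball of radius }h\text{ has mass}\le\eta)\le\lim_{\eta\to0}\limsup\,\mathbb E^*[Q-Q_\eta]=0. \tag{13}$$
The same argument applies with $\mu$ in place of $\nu$.

By (13), for each integer $j\ge2$ the reciprocal of the smallest $\mu$-mass of a ball of radius $1/j$ is tight. From any subsequence, extract a further one along which these variables converge jointly with the spaces. Skorokhod's theorem and (E3) then prove (b).

### Step 5. Proof of (c)

Keep $h$ and $m$ as in Step 4. Fix $\varepsilon>0$, and put $\ell=R^{h+\varepsilon}/T$. By (12) and (1), the probability that some block of $\mathcal T_m$ longer than $\ell$ has a descendant in $\mathcal T_n$ is at most
$$\frac{C_h}{L\ell}\,\mathbb E\sum_{w\in\mathcal T_m}|I_w|^2\le\frac{2C_h\,r}{Lm\ell}\le 2C_hR^{-\varepsilon}\,\frac rL .$$
So, with $\mathbb P^*$-probability tending to 1, any two blocks with $d(u,v)\le h$ lie in a common interval of length $\ell$. For such blocks, $D\le h+\varepsilon+o(1)$ on $I_u\times I_v$.

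Apply this to a fine finite grid of values of $h$, and note that $D\le1+o(1)$ everywhere. We conclude that, for every $\varepsilon>0$,
$$\mathbb P^*\big(\sup(D-d)\le\varepsilon\big)\to1. \tag{14}$$

For the reverse inequality, suppose that the event in (14) holds and that all closed $d$-balls of radius $\varepsilon$ have $\nu$-mass greater than $\eta$. Suppose also that $d(u,v)-D(x,y)>7\varepsilon$ for some $x\in I_u$ and $y\in I_v$.

On the product of the $\varepsilon$-balls around $u$ and $v$, the triangle inequalities give $d\ge d(u,v)-2\varepsilon$ and $D\le D(x,y)+4\varepsilon$. Hence $\int|d-D|^2d\nu^{\otimes2}>\varepsilon^2\eta^2$. By (11), this has probability tending to zero. Letting $\eta\to0$ and using (13) proves (c). ∎

## 6. The fixed chromosome

### Proof of Corollary 3

Fix $R$, put $r=R/N$ and $n=\infty$, and let $N\to\infty$. We show that
$$\mathbb EA_\infty\to\mathbb E\mathcal A_R,\qquad \mathbb E[1/A_\infty]\to\mathbb E[1/\mathcal A_R]. \tag{15}$$
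The corollary then follows from Theorem 2 and the Cauchy–Schwarz argument of §4.5.

Divide $[0,r]$ into $2^j$ equal cells. The colour partition of the grid points is stationary for the backward chain of Section 3. That chain has transition matrix $\mathrm{Id}+\mathsf G/N+O(N^{-2})$, where $\mathsf G$ is the irreducible generator of the partitioning process on the rescaled grid. So the colour partition of the grid converges in law to the stationary law of $\mathsf G$.

The stationary partition of $[0,R]$ is right-continuous, has finitely many segments, and restricts to these laws on finite sets [LMS, §1.2]. Hence its number of classes on the grid increases to $\mathcal A_R$ as $j\to\infty$.

It remains to bound, uniformly in $N$, the number of colours that the grid misses. Consider a cell of length $x$, with $j$ so large that $y=(N-1)x\le1/2$.

Let $a=Np_\infty(x)$ be the mean number of colours in the cell. In §4.1, each piece after the first picks the parent of the first piece with probability $1/N$. Also $\mathbb EB\le(1+x)\mathbb EA$. Letting $m\to\infty$ gives
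$$a-1\le(1-1/N)\big((1+x)a-1\big),$$
that is, $a\le1/(1-y)$.

The probability $s$ that the two endpoints of the cell have the same colour satisfies $s=s(1-x)+(1-s(1-x))/N$. So $s=1/(1+y)$.

The expected number of colours present in the cell but absent from its endpoints is therefore
$$a-(2-s)\le\frac{2y^2}{1-y^2}\le3y^2 .$$
Summing over cells, the grid misses at most $3R^22^{-j}$ colours on average. This proves (15). ∎

### Proof of Corollary 4

For $k+1$ loci, $g_\infty(\hat1)=\lim_ng_n(\hat1)$ is $N^k$ times the probability that they have the same colour in the fixed chromosome. Lemmas 5 and 6, without killing, apply to $g_\infty$: it suffices to take $n$ large enough along the sequence.

Apply them to the loci $0<x_1<\dots<x_k$, and change variables from the gaps to $h_1,\dots,h_k$ as in Step 1. For bounded continuous $\phi$, this gives
$$\mathbb E[\vartheta(\phi)^k]\to k!\;\mathbb E\prod_{j=1}^k\phi\big(\max(h_1,\dots,h_j)\big),$$
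where the $h_i$ are independent and uniform on $(0,1)$.

Decompose the sequence $(h_i)$ at its records. A record at $h$ followed by $j$ non-records has weight $\phi(h)^{j+1}h^j\,dh$. So, for small $|s|$,
$$\sum_{k\ge0}s^k\,\mathbb E\prod_{j=1}^k\phi\big(\max(h_1,\dots,h_j)\big)=\exp\int_0^1\frac{s\phi(h)}{1-sh\phi(h)}\,dh=\exp\int_0^1\!\!\int_0^\infty\big(e^{sy\phi(h)}-1\big)\frac{e^{-y/h}}{h^2}\,dy\,dh .$$
By Campbell's formula, this is the moment generating function of the integral of $\phi$ against the claimed limit measure. By the method of moments, $\vartheta(\phi)$ converges in law to that integral for every $\phi$. This is the asserted convergence of random measures. ∎
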